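# Microlocal Morse Theory for Non-isolated Critical Loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey proved that, at an isolated point of their support, the vanishing cycles of a constructible complex are a direct sum of Morse modules. We treat supports of arbitrary dimension $s$. The stalk is a functor of the microlocal data of the complex in codimension at most $s$, and it splits naturally along pieces of the micro-support which meet in codimension greater than $s$. Both bounds are sharp. With spectra as coefficients, we obtain stable bouquet decompositions of Milnor fibres.

## §0. Introduction

Let $B\subseteq\mathbb C^n$ be an open ball about the origin, let $f:B\to\mathbb C$ be holomorphic with $f(0)=0$, and let $R$ be a commutative ring of finite global dimension. Our aim is to describe

$$\Phi(F):=(\phi_fF)_0[-1]$$

for constructible complexes $F$ of $R$-modules, with no assumption on the critical locus of $f$. A complex on a singular subspace of $B$ is extended by zero.

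Fix a closed, conic, complex analytic Lagrangian subset $\Lambda\subseteq T^*B$ with finitely many irreducible components $\Lambda_\alpha=\overline{T^*_{S_\alpha}B}$, $\alpha\in I$. Let $\mathcal D$ be the category of complexes with micro-support in $\Lambda$. Put $d_\alpha=\dim S_\alpha$, let $(\mathbb N_\alpha,\mathbb L_\alpha)$ be the normal slice and complex link of $S_\alpha$, and let

$$M_\alpha(F):=R\Gamma(\mathbb N_\alpha,\mathbb L_\alpha;F)[-d_\alpha].$$

Let $p=(0,d_0f)$. For $C\subseteq I$, put

$$\Lambda_C:=\bigcup_{\alpha\in C}\Lambda_\alpha,\qquad s(C):=\dim_p(\Lambda_C\cap\operatorname{im}df),\qquad s:=s(I),$$

with $s(C)=0$ if $p\notin\Lambda_C$. If $s(\{\alpha\})=0$, put $k_\alpha:=(\Lambda_\alpha\cdot\operatorname{im}df)_p$. Suppose that $R$ is a p.i.d., $F$ is bounded and constructible, and $\Lambda=SS(F)$. Then $I$ indexes the $F$-visible strata, and $s$ is the dimension at $0$ of $\operatorname{supp}\phi_fF$ ([M1], 4.13 and 4.15).

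The statement needs two terms. Codimension is always measured in $\Lambda$.

A partition of $I$ is *admissible* if it arises from $\{I\}$ by repeating the following move: cut a part $C$ with $s(C)\ge1$ into two parts $C',C''$ such that $\Lambda_{C'}\cap\Lambda_{C''}$ has codimension greater than $s(C)$.

The notion of an *$r$-dense* open subset of $T^*B$ is defined in 3.2. The basic example is the complement of a conic analytic subset of $\Lambda$ of codimension greater than $r$.

**Main Theorem** (5.1). *For every admissible partition of $I$, there is a decomposition, natural in $F\in\mathcal D$,*

$$(\phi_fF)_0[-1]\ \cong\ \bigoplus_C\Phi_C(F),$$

*indexed by the parts, with the following properties.*

*a) If $s(C)=0$, then naturally $\Phi_C(F)\cong\bigoplus_{\alpha\in C}R^{k_\alpha}\otimes_RM_\alpha(F)$.*

*b) For every part $C$, $\Phi_C(F)$ is a functor of the microlocalization of $F$ on any set which is $s(C)$-dense along $\Lambda_C$.*

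*c) If $C=\{\alpha\}$ and $Y=\overline{S_\alpha}$ is a contractible submanifold of $B$, then $\Phi_C(F)\cong\Phi(R_Y[d_\alpha])\otimes^L_RM_\alpha(F)$.*

*d) The microlocalization of $F$ on an $(s+1)$-dense set determines $\Phi(F)$ together with its monodromy.*

When $s=0$, part a) for the trivial partition is the main theorem of [M1]. Here the isomorphism is natural in $F$ and holds in the derived category, and $R$ need not be a p.i.d. When $s>0$, a formula in terms of the Morse modules alone is impossible in general. Indeed, none of the three numerical conditions, in the move, in b) and in d), can be weakened by one (Example 6.1).

The closest earlier result for $s>0$ is Massey's theory of enriched cycles [M2]. It computes the Morse modules of $\phi_fF$ and the Lê–Vogel modules, which give Morse inequalities for the stalk. It does not identify the data on which the stalk itself depends.

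For *perverse* $F$ and $s\geq1$, the splitting and the dependence on codimension one follow from a classical fact: morphisms of perverse sheaves extend microlocally across codimension two ([K-S], §10.3; see [W] and the introduction of [K-V]). That fact fails for general complexes, such as the constant sheaf on a general singular space, and these are our main concern. The idea of organizing microlocal data by codimension in $\Lambda$ is due to the authors of [G-M-V] and [K-V]. We do not use the extension theorem of [K-V].

Siersma [Si] and Tibăr [Ti] decompose the Milnor fibre as a bouquet at a stratified isolated critical point. We show that their decomposition holds stably under the weaker hypothesis of [M1], and that it can fail unstably. We also split off the complex link for certain non-isolated singularities.

Our method is to study the functor $\Phi$ on all of $\mathcal D$ at once. Following Nadler's treatment of microstalks [N], we write $\Phi=\operatorname{Hom}(Q,-)$. The obstruction to recovering $\Phi$ from an $r$-dense set is then a cohomology class of $\Phi$ applied to an auxiliary complex, and it vanishes for degree reasons when $r\ge s$.

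Section 1 collects known results. Section 2 treats the isolated case. Section 3 compares global and microlocal morphisms, and Section 4 contains the obstruction argument. We prove the main theorem in Section 5. Section 6 gives the examples and the applications to homotopy types.

## §1. Notation and Known Results

We work in the stable $\infty$-categories underlying the unbounded derived categories. Functors are $R$-linear, and $\operatorname{Hom}$ denotes a complex. We use the results of [K-S] in this setting, as in [R-S] and [N-S]. No finiteness is assumed of stalks. All objects of $\mathcal D$ are weakly constructible with respect to one complex Whitney stratification $\mathcal S$ ([K-S], 8.4.1 and 8.5.5).

For $g$ holomorphic near $x$, put

$$\Phi_{g,x}(F):=\big(R\Gamma_{\{\operatorname{Re}g\ge\operatorname{Re}g(x)\}}F\big)_x\cong(\phi_{g-g(x)}F)_x[-1].$$

Thus $\Phi=\Phi_{f,0}$. A point of $\Lambda_\alpha$ is *generic* if it lies on the conormal closure of only one stratum of $\mathcal S$, and lies over that stratum. If $\operatorname{im}dg$ meets $\Lambda_\alpha$ transversely at a generic point $(x,d_xg)$, then $\Phi_{g,x}\cong M_\alpha$ ([G-M]; [K-S], §7.5).

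The result that we generalize is the following.

**Theorem 1.1** ([M1], 5.3). *Let $R$ be a p.i.d., let $F$ be bounded and constructible, and let $\Lambda=SS(F)$. If $0$ is isolated in $\operatorname{supp}\phi_fF$, then $H^i\Phi(F)\cong\bigoplus_\alpha R^{k_\alpha}\otimes_RH^iM_\alpha(F)$ for all $i$.*

We write $\mathcal D^{\le a}$ and $\mathcal D^{\ge a}$ for perverse degrees, and $D^{\le a}$ and $D^{\ge a}$ for ordinary degrees in $D(R)$.

**Proposition 1.2.** *Perverse truncation preserves $\mathcal D$, and each $M_\alpha$ is t-exact. Moreover,*

$$\Phi(\mathcal D^{\le0})\subseteq D^{\le0}\qquad\text{and}\qquad\Phi(\mathcal D^{\ge0})\subseteq D^{\ge-s}.$$

*Proof.* The functor $\phi_g[-1]$ is t-exact on weakly constructible complexes ([K-S], 10.3.13; [Sc], 6.0.2). The support of $\phi_gF$ lies in the projection of $SS(F)\cap\operatorname{im}dg$. A perverse sheaf with support of dimension at most $s$ has stalks in degrees $[-s,0]$. This gives the bounds for $\Phi$, and the t-exactness of the Morse functor of every stratum. Unbounded complexes cause no trouble, since these functors have finite cohomological dimension.

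An $\mathcal S$-constructible complex lies in $\mathcal D$ exactly when its Morse modules vanish for the conormal closures not contained in $\Lambda$. Truncation preserves this condition. ∎

Let $\mu sh$ be the sheaf of categories on $T^*B$ obtained by sheafifying the quotients of the category of sheaves by $\{F\mid SS(F)\cap W=\emptyset\}$. The *microlocalization* of $F$ on $W$ is its image in $\mu sh(W)$. Morphisms there are computed by

$$H_W(F,G):=R\Gamma(W;\mu hom(F,G)),$$

and $H_{T^*B}=\operatorname{Hom}$ ([K-S], 4.4.2 and 6.1.2; [N-S]; [K-L], §3). The sheaf $\mu hom(F,G)$ is supported in $SS(F)\cap SS(G)$. By the definition of the micro-support, $\Phi_{g,x}$ factors through the stalk of $\mu sh$ at $(x,d_xg)$. All open subsets of $T^*B$ below are $\mathbb R^+$-conic.

**Proposition 1.3.** *The functors $\Phi_{g,x}$, and $H_W(K,-)$ for $K\in\mathcal D$, are corepresentable on $\mathcal D$.*

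*Proof.* The category $\mathcal D$ is presentable and closed under limits and colimits of sheaves ([N]; [K-L], §3). By the adjoint functor theorem, it suffices to show that these accessible functors preserve limits.

Each is a composite of right adjoints and restrictions to closed submanifolds. For $\mu hom$, the only such restriction is the one in the definition of specialization. The complexes being restricted are constructible with respect to a fixed subanalytic stratification. Their stalks at any point are therefore their sections over a fixed small ball, so restriction commutes with limits. ∎

## §2. The Isolated Case, Naturally

The perturbation below is the one used in [Si] and [M1]. We carry it out uniformly in $F$, and replace their splitting argument by a vanishing statement for functors.

**Lemma 2.1.** *Suppose $s=0$. Let $\epsilon$ be small, and let $g$ be holomorphic and sufficiently $C^1$-close to $f$ on the closed ball $B_\epsilon$. Then $\Phi$ has a finite filtration by exact functors whose graded pieces are direct sums of functors $\Phi_{g,x}$. Each $x\in B_\epsilon$ with $(x,d_xg)\in\Lambda$ occurs exactly once.*

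*Proof.* Put $\nu(x)=|x|^2$. For small $x\ne0$ and real $(a,b)\neq(0,0)$, we claim that

$$a\operatorname{Re}f(x)=0\quad\Longrightarrow\quad a\,d_x\!\operatorname{Re}f+b\,d_x\nu\notin\Lambda.\tag{$*$}$$

Otherwise, curve selection gives an analytic arc $(x(t),a(t),b(t))$ of counterexamples with $x(0)=0$. The canonical one-form vanishes on $\Lambda$, so

$$a\,(\operatorname{Re}f\circ x)'+b\,(\nu\circ x)'=0.$$

The first term vanishes identically, so $b=0$. Then $df\in\Lambda$ along the arc, contrary to $s=0$.

Choose $\epsilon$ so that $(*)$ holds on $B_\epsilon-\{0\}$, and so that $\Lambda\cap\operatorname{im}df\subseteq\{p\}$ over $B_\epsilon$. Let $F_\epsilon$ be $F|_{B_\epsilon}$, extended by zero. Over $\partial B_\epsilon$, we have $SS(F_\epsilon)\subseteq\Lambda+\mathbb R\,d\nu$ ([K-S], 5.4.8). By compactness, there is an $\eta>0$ such that all $g$ close to $f$ satisfy:

- $|g-f|<\eta$ on $B_\epsilon$;
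- $d\operatorname{Re}g\notin\Lambda+\mathbb R\,d\nu$ at the points of $\partial B_\epsilon$ where $|\operatorname{Re}g|\le5\eta$;
- the points of $B_\epsilon$ where $dg\in\Lambda$ are interior and satisfy $|\operatorname{Re}g|<\eta$.

These last points form a compact analytic subset of an open ball, so there are finitely many.

Put $U_g(c)=\{\operatorname{Re}g<c\}$. For $c=2\eta$ and $c=-4\eta$, consider

$$U_f(c-\eta)\subseteq U_g(c)\subseteq U_f(c+\eta)\subseteq U_g(c+2\eta).$$

By the microlocal Morse lemma ([K-S], 5.4.19), the composite of any two consecutive inclusions induces an isomorphism on $R\Gamma(-;F_\epsilon)$. Hence each inclusion does. So restriction is a natural isomorphism

$$R\Gamma\big(U_f(3\eta),U_f(-3\eta);F_\epsilon\big)\ \cong\ R\Gamma\big(U_g(2\eta),U_g(-4\eta);F_\epsilon\big).$$

Filter the right side by sublevel sets of $\operatorname{Re}g$. By the same lemma, the graded piece at a critical level is the sum of the $\Phi_{g,x}(F)$ on that level. On the left side only $x=0$ contributes, so the left side is $\Phi(F)$. ∎

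Apply the lemma at a transverse generic point. It shows that the isomorphism class of the *functor* $\Phi_{g,x}$ is locally constant as $(g,x)$ varies through such data on $\Lambda_\alpha$. These data form a connected family, so the identifications $\Phi_{g,x}\cong M_\alpha$ can be taken to be natural in $F$.

**Theorem 2.2.** *If $s=0$, then $\Phi\cong\bigoplus_\alpha M_\alpha^{\oplus k_\alpha}$ as functors on $\mathcal D$.*

*Proof.* The map $\Lambda\to\mathbb C^n$, $(x,\xi)\mapsto\xi-d_xf$, is finite near $p$ and has degree $k_\alpha$ on $\Lambda_\alpha$. So, for a small generic linear form $\ell$, the graph of $d(f+\ell)$ meets $\Lambda_\alpha$ over $B_\epsilon$ transversely, in $k_\alpha$ generic points. By 2.1, $\Phi$ is an iterated extension of the asserted summands.

Write $M_\alpha=\operatorname{Hom}(P_\alpha,-)$. Since $M_\alpha$ is t-exact, $P_\alpha$ has no nonzero maps to $\mathcal D^{\ge1}$. Thus $P_\alpha\in\mathcal D^{\le0}$. By Yoneda's lemma, the natural transformations $M_\alpha\to M_\beta[1]$ are classified by $H^1M_\beta(P_\alpha)$, which is zero. Hence every extension splits. ∎

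## §3. Dense Subsets of the Micro-support

Call a complex Whitney stratification of $\Lambda$ *adapted* if:

- each $\Lambda_\alpha$ is a union of strata;
- the open strata are the connected components of the smooth locus of $\Lambda$;
- every $\mu hom(F,G)$, for $F,G\in\mathcal D$, has locally constant cohomology on the strata.

Such stratifications exist. Indeed, $SS(\mu hom(F,G))$ lies in the normal cone $C(\Lambda,\Lambda)$ ([K-S], 6.4.3). This is a fixed conic, complex analytic, isotropic set, and over the smooth locus it is the conormal bundle of $\Lambda$.

We need the following estimate of Kashiwara and Schapira ([K-S], 10.3.19 and 10.3.20).

**Proposition 3.1.** *Let $F\in\mathcal D^{\le0}$ and $G\in\mathcal D^{\ge0}$. If $i_T$ is the inclusion of an adapted stratum of codimension $j$, then $i_T^!\mu hom(F,G)$ is locally constant and lies in degrees $\ge j$.*

To recall the reason, let $q_1,q_2$ be the projections of $B\times B$. On a product of strata $S\times S'$, the $!$-restriction of $R\mathcal Hom(q_2^{-1}F,q_1^!G)$ lies in degrees $\ge-\dim S-\dim S'$. So this complex lies in perverse degrees $\ge0$. Microlocalization along the diagonal, shifted by $n$, is t-exact. Hence $\mu hom(F,G)$ lies in perverse degrees $\ge n$, which is the assertion.

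**Definition 3.2.** Let $W\subseteq\Omega$ be open in $T^*B$. We call $W$ *$r$-dense in $\Omega$* if, for some adapted stratification, the pair $(T\cap\Omega,T\cap W)$ is $(r-j)$-connected for every stratum $T$ of codimension $j\le r$. If this is required only of the strata in $\Lambda_C$, we call $W$ $r$-dense *along $\Lambda_C$*. Unless stated otherwise, $\Omega=T^*B$.

Thus $W$ is $0$-dense when it meets every component of $\Lambda$. If $Z\subseteq\Lambda$ is conic analytic of codimension greater than $r$, then $Z\cap T$ has complex codimension greater than $r-j$ in $T$. So the complement of $Z$ is $r$-dense, by general position.

**Lemma 3.3.** *Let $W$ be $r$-dense in $\Omega$, and let $N(F,G)$ be the fibre of $H_\Omega(F,G)\to H_W(F,G)$. If $F\in\mathcal D^{\le a}$ and $G\in\mathcal D^{\ge b}$, then*

$$H_W(F,G)\in D^{\ge b-a}\qquad\text{and}\qquad N(F,G)\in D^{\ge b-a+r+1}.$$

*Proof.* We may take $a=b=0$. Filter $\mu hom(F,G)$ by sections with support in the unions of strata of codimension $\ge j$. The graded pieces are products of the complexes $Ri_{T*}L_T$, where $L_T=i_T^!\mu hom(F,G)$. The first bound now follows from 3.1.

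The contribution of $T$ to $N(F,G)$ is $R\Gamma(T\cap\Omega,T\cap W;L_T)$. If $j>r$, this lies in degrees $\ge j\ge r+1$. If $j\le r$, the pair is $(r-j)$-connected and the coefficients are locally constant in degrees $\geq j$. So it lies in degrees $\ge j+(r-j)+1$. ∎

In particular, if $r\ge1$, then $H^0H_\Omega(F,G)\to H^0H_W(F,G)$ is bijective for perverse $F$ and $G$.

Suppose that $W$ misses $\Lambda_C\cap\Lambda_{I-C}$. Then $W\cap\Lambda$ is the disjoint union of the open pieces $W\cap\Lambda_C$ and $W\cap\Lambda_{I-C}$. Let $e_F\in H^0H_W(F,F)$ be the identity on the first piece and zero on the second. These idempotents commute with all morphisms in $\mu sh(W)$ between objects of $\mathcal D$.

**Corollary 3.4** (classical). *If $\Lambda_C\cap\Lambda_{I-C}$ has codimension at least two, then every perverse $K\in\mathcal D$ splits uniquely and naturally as $K_C\oplus K_{I-C}$, with $SS(K_C)\subseteq\Lambda_C$ and $SS(K_{I-C})\subseteq\Lambda_{I-C}$.*

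*Proof.* The complement of the intersection is $1$-dense. So $e_K$ extends uniquely to an idempotent endomorphism of $K$, which commutes with all morphisms of perverse sheaves. The identity of its image vanishes microlocally off $\Lambda_C$, so the image has micro-support in $\Lambda_C$. The same argument applies to $1-e_K$. Conversely, the projector of any such splitting restricts to $e_K$. ∎

By uniqueness, $(K_C)_{C'}=K_{C\cap C'}$ whenever $C$ and $C'$ both satisfy this hypothesis.

## §4. Functors of Finite Width

**Definition 4.1.** A corepresentable functor $\Psi:\mathcal D\to D(R)$ has *width at most $w$* if $\Psi(\mathcal D^{\le0})\subseteq D^{\le0}$ and $\Psi(\mathcal D^{\ge0})\subseteq D^{\ge-w}$.

By 1.2 and 1.3, $\Phi$ has width at most $s$. If $\Psi$ has finite width, then each $H^i\Psi(F)$ depends only on a bounded truncation of $F$. Hence, for such functors, a bound on the width, vanishing, and invertibility of a natural transformation can all be checked on perverse sheaves.

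Let $\mathcal D(W)$ be the ordinary category with the objects of $\mathcal D$ and with morphisms $H^0H_W(F,G)$. The next theorem is the central step of the paper.

**Theorem 4.2.** *Let $\Psi$ have width at most $w$, and let $W$ be $r$-dense, where $r\ge\max(w,1)$. Then $\Psi$ extends to an $R$-linear functor $\mathcal D(W)\to D(R)$, compatible with shifts. If $r\ge w+1$, the extension commutes with every natural automorphism of $\Psi$.*

*Proof.* Write $\Psi=\operatorname{Hom}(Q,-)$. Since $H^0\Psi$ vanishes on $\mathcal D^{\ge w+1}$, we have $Q\in\mathcal D^{\le w}$.

By 1.3, the functor from $\mathcal D$ to its full image in $\mu sh(W)$ has a left adjoint. The adjunction gives an exact comonad $\Theta$ on $\mathcal D$, with counit $\varepsilon$ and comultiplication $\delta$, such that

$$H_W(F,G)=\operatorname{Hom}(\Theta F,G).$$

In these terms, a morphism of sheaves $g$ restricts to $g\varepsilon$. The composite of $u:\Theta F\to G$ and $v:\Theta G\to H$ is $v\circ\Theta u\circ\delta$.

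Let $J$ be the fibre of $\varepsilon:\Theta\to\operatorname{id}$. Then $\operatorname{Hom}(JK[1],G)=N(K,G)$. If $K\in\mathcal D^{\le a}$, Lemma 3.3 shows that $H^0N(K,G)=0$ for all $G\in\mathcal D^{\ge a-r}$. Therefore

$$J(\mathcal D^{\le a})\subseteq\mathcal D^{\le a-r}.\tag{$\dagger$}$$

*Construction.* The obstruction to a section of $\varepsilon:\Theta Q\to Q$ lies in

$$H^1\operatorname{Hom}(Q,JQ)=H^1\Psi(JQ).$$

By $(\dagger)$, $JQ\in\mathcal D^{\le w-r}\subseteq\mathcal D^{\le0}$, so this group is zero. Choose a section $\sigma$. For $u:\Theta F\to G$, define a map of complexes

$$\Psi(u):\operatorname{Hom}(Q,F)\to\operatorname{Hom}(Q,G),\qquad x\mapsto u\circ\Theta x\circ\sigma.$$

This is linear in $u$ and compatible with shifts. If $u=g\varepsilon$, it is $x\mapsto gx$.

*Composition.* The map $\Psi(v)\Psi(u)$, and the map attached to the composite of $u$ and $v$, send $x$ respectively to

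$$v\circ\Theta u\circ\Theta^2x\circ(\Theta\sigma\circ\sigma)\qquad\text{and}\qquad v\circ\Theta u\circ\Theta^2x\circ(\delta\circ\sigma).$$

So it suffices to show that $\Delta:=\delta\sigma-\Theta\sigma\circ\sigma$ is zero in $H^0\operatorname{Hom}(Q,\Theta^2Q)$.

Both terms of $\Delta$ become $\sigma$ after composition with $\Theta\varepsilon$, and also after composition with $\varepsilon_{\Theta Q}$. Let $i:JQ\to\Theta Q$ be the natural map. It is a split monomorphism, because $\sigma$ exists.

Since $\Theta\varepsilon\circ\Delta=0$, we can write $\Delta=\Theta i\circ\Delta'$ with $\Delta':Q\to\Theta JQ$. Then

$$i\circ\varepsilon_{JQ}\circ\Delta'=\varepsilon_{\Theta Q}\circ\Delta=0,$$

so $\varepsilon_{JQ}\circ\Delta'=0$. Thus $\Delta'$ comes from $H^0\Psi(J^2Q)$. By $(\dagger)$, $J^2Q\in\mathcal D^{\le w-2r}$, and $w-2r<0$. Hence this group vanishes, and $\Delta=0$.

*Automorphisms.* If $r\ge w+1$, then $H^0\Psi(JQ)=0$, so $\sigma$ is unique. A natural automorphism of $\Psi$ has the form $x\mapsto xt$, for an automorphism $t$ of $Q$. As $\Theta t\circ\sigma\circ t^{-1}$ is also a section, $\Theta t\circ\sigma=\sigma t$. Therefore $\Psi(u)(xt)=\Psi(u)(x)\,t$. ∎

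**Corollary 4.3.** *In 4.2, suppose that $W$ misses $\Lambda_C\cap\Lambda_{I-C}$. Then $\Psi\cong\Psi'\oplus\Psi''$, with corepresentable summands, and $\Psi(e_F)$ induces the projection onto $H^*\Psi'(F)$. For perverse $K$, naturally,*

$$\Psi'(K)\cong\Psi(K_C)\qquad\text{and}\qquad\Psi''(K)\cong\Psi(K_{I-C}).$$

*Proof.* The intersection has codimension greater than $r$, so 3.4 applies. Put

$$\bar e:=\Psi(e_Q)(1_Q)\in H^0\operatorname{Hom}(Q,Q).$$

Since $e$ commutes with every $x:Q\to F[i]$, we have $\Psi(e_F)(x)=x\bar e$. In particular,

$$\bar e^{\,2}=\Psi(e_Q)^2(1_Q)=\bar e.$$

Idempotents split in the homotopy category of $\mathcal D$, because it has countable sums. So $\bar e$ splits $Q$, and hence $\Psi$. For perverse $K$, $e_K$ is the restriction of the projector onto $K_C$, which gives the last assertion. ∎

## §5. The Proof of the Main Theorem

**Theorem 5.1.** *For every admissible partition of $I$, there is an isomorphism of functors $\Phi\cong\bigoplus_C\Phi_C$ on $\mathcal D$ such that:*

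*a) if $s(C)=0$, then $\Phi_C\cong\bigoplus_{\alpha\in C}M_\alpha^{\oplus k_\alpha}$;*

*b) if $W$ is $s(C)$-dense along $\Lambda_C$, then $\Phi_C$ extends to $\mathcal D(W)$;*

*c) if $C=\{\alpha\}$ and $Y=\overline{S_\alpha}$ is a contractible submanifold, then $\Phi_C(F)\cong\Phi(R_Y[d_\alpha])\otimes^L_RM_\alpha(F)$;*

*d) if $W$ is $(s+1)$-dense, then $\Phi$ extends to $\mathcal D(W)$ so that all morphisms commute with the monodromy.*

*Proof.* The number $s(C)$ cannot increase when $C$ shrinks. So, by induction on the moves, every part satisfies

$$\operatorname{codim}(\Lambda_C\cap\Lambda_{I-C})>\max(s(C),1).\tag{$\ddagger$}$$

We construct, by the same induction, corepresentable summands $\Phi_C$ of $\Phi$ with $\Phi_C(K)\cong\Phi(K_C)$, naturally in perverse $K$. Any such summand has width at most $s(C)$, by 1.2 applied to $\Lambda_C$.

Start with $\Phi_I=\Phi$, and suppose that a move cuts $C$ into $C'$ and $C''$. By the rule for moves and $(\ddagger)$, the complement of $\Lambda_{C'}\cap\Lambda_{I-C'}$ is $s(C)$-dense. Also $s(C)\geq1$. Corollary 4.3 therefore splits $\Phi_C$ into two summands. Their values on perverse $K$ are

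$$\Phi_C(K_{C'})=\Phi(K_{C'})\qquad\text{and}\qquad\Phi_C(K_{I-C'})=\Phi(K_{C''}).$$

These summands are $\Phi_{C'}$ and $\Phi_{C''}$.

a) Put $E=\bigoplus_{\alpha\in C}M_\alpha^{\oplus k_\alpha}=\operatorname{Hom}(P,-)$, so that $P\in\mathcal D^{\le0}$. Both $E$ and $\Phi_C$ are t-exact. Theorem 2.2, applied to $\Lambda_C$, gives a natural isomorphism on perverse sheaves,

$$E(K)=E(K_C)\cong\Phi(K_C)\cong\Phi_C(K).$$

On perverse sheaves, $E$ is corepresented by the perverse cohomology ${}^pH^0P$. So this isomorphism is given by an element of

$$H^0\Phi_C({}^pH^0P)=H^0\Phi_C(P).$$

That element defines a natural transformation $E\to\Phi_C$ on all of $\mathcal D$. It is invertible on perverse sheaves, hence everywhere.

b) If $s(C)=0$, then $W$ contains a generic point of each $\Lambda_\alpha$ with $\alpha\in C$. The functor $M_\alpha$ factors through the stalk of $\mu sh$ at that point, so a) gives the claim.

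Let $s(C)\ge1$. By $(\ddagger)$, removing $\Lambda_{I-C}$ from $W$ affects no stratum of $\Lambda_C$ of codimension at most $s(C)$. So we may assume that $W$ misses $\Lambda_{I-C}$. Put $V=T^*B-\Lambda_C$. Then $W\cup V$ is $s(C)$-dense, and

$$H_{W\cup V}=H_W\times H_V.$$

Extend $\Phi_C$ to $\mathcal D(W\cup V)$ by 4.2. In 4.3, the summand $\Psi''$ vanishes on perverse sheaves, so it is zero. Hence the idempotent $e_F=(1,0)$ acts invertibly on $\Phi_C(F)$, and so acts as the identity. Thus $u\mapsto\Phi_C(u,0)$ is the required functor on $\mathcal D(W)$.

c) Put $G=R_Y[d_\alpha]\otimes^L_RM_\alpha(F)$. By [K-S], 6.6.1, $F$ and $G$ are microlocally isomorphic on a neighborhood $W$ of a generic point of $\Lambda_\alpha$. Choose $W$ so that $W\cap\Lambda$ is contractible and lies in $T:=\Lambda_\alpha-\Lambda_{I-C}$.

By $(\ddagger)$, $T$ is the only stratum of $\Lambda_\alpha$ of codimension at most $s(C)$. It is the complement of an analytic set of codimension greater than $s(C)$ in the contractible manifold $T^*_YB$, so it is $s(C)$-connected. Hence $W$ is $s(C)$-dense along $\Lambda_C$, and b) gives $\Phi_C(F)\cong\Phi_C(G)$.

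The other summands vanish on $G$, since they vanish on its perverse cohomology. Therefore

$$\Phi_C(F)\cong\Phi(G)\cong\Phi(R_Y[d_\alpha])\otimes^L_RM_\alpha(F).$$

d) The monodromy is a natural automorphism of $\Phi$. Apply 4.2 with $w=s$ and $r=s+1$. ∎

If one asks only for the isomorphism class of the stalk, data near $p$ suffice.

**Proposition 5.2.** *Let $\Omega$ be a neighborhood of $p$, and let $W$ be $\max(s,1)$-dense in $\Omega$. If bounded $F,G\in\mathcal D$ are isomorphic in $\mu sh(W)$, then $\Phi(F)\cong\Phi(G)$.*

*Proof.* Write $\Phi=\operatorname{Hom}(Q,-)$, with $Q\in\mathcal D^{\le s}$. As $\Phi$ factors through $\mu sh(\Omega)$, there is a natural transformation

$$H_\Omega(Q,-)\to\Phi,\qquad v\mapsto\Phi(v)(1_Q).$$

By 1.3 and 3.3, $N(Q,-)$ is corepresented by an object of $\mathcal D^{\le-1}$, on which $H^0\Phi$ vanishes. So the transformation is null on $N(Q,-)$, and it extends to $\rho:H_W(Q,-)\to\Phi$.

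For $u\in H^0H_W(F,G)$, define $\rho_u:\Phi(F)\to\Phi(G)$ by $x\mapsto\rho(u\circ x)$. This construction commutes with morphisms of sheaves. If $u$ is the restriction of $v\in H^0H_\Omega(F,G)$, then $\rho_u=\Phi(v)$.

Let $u$ be invertible. By the first bound in 3.3, $u$ extends uniquely to an isomorphism between the perverse truncation triangles of $F$ and $G$ in $\mu sh(W)$. By the five lemma, it suffices to show that $\rho_u$ is invertible when $F$ and $G$ are perverse. In that case $u$ and $u^{-1}$ extend uniquely to $\Omega$, by 3.3, and the claim follows. ∎

## §6. Sharpness and the Homotopy Type of the Milnor Fibre

**Example 6.1.** Let $B\subseteq\mathbb C^m$, and let $\Lambda$ be the union of the zero section and $T_0^*B$. These meet in one point, which has codimension $m$. Its complement $W$ is $(m-1)$-dense. With $j:B-\{0\}\hookrightarrow B$, put

$$F=j_!R,\qquad G=R_B\oplus R_{\{0\}}[-1].$$

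The triangle $R_{\{0\}}[-1]\to F\to R_B$ shows that $F\cong G$ in $\mathcal D(W)$.

For $f=0$, we have $s=m$ and $\Phi(F)=0\ne\Phi(G)$. So b) fails for $(s-1)$-dense sets. Also, the Morse module $R[-1]$ of $F$ at the origin is not a summand of $\Phi(F)$. So moves cannot be allowed in codimension $s$. For a non-constant example, take the product with a line with coordinate $z$, and let $f=z^2$.

For $R=\mathbb Z$ and $f=z_1^2$, we have $s=m-1$. Both $\Phi(F)$ and $\Phi(G)$ are $\mathbb Z^2[-1]$, as b) predicts. The monodromies are

$$\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-1&0\\0&1\end{pmatrix},$$

which are not conjugate over $\mathbb Z$. So d) fails for $s$-dense sets.

We now pass to sheaves of spectra, writing $H^i$ for $\pi_{-i}$.

**Proposition 6.2.** *The decomposition in 5.1, and part a), hold for sheaves of spectra.*

*Proof.* Micro-supports, $\mu sh$ and the microlocal Morse lemma are available for spectra ([R-S], [N-S], [K-L]), and the proof of 1.3 is unchanged. The perverse t-structure is defined by the usual stalk and costalk conditions. The only further inputs were 1.2 and 3.3, which we deduce from the case $R=\mathbb Z$.

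If a spectrum $E$ has $H^iE=0$ for $i\gg0$, then its highest nonzero degree is that of $\mathbb Z\otimes E$, by the Hurewicz theorem. If $H^iE=0$ for $i\ll0$, then its lowest nonzero degree is that of $\operatorname{Hom}(\mathbb Z,E)$.

On constructible sheaves, stalks, costalks and local Morse groups have finite cohomological dimension, and they preserve limits and colimits. They therefore commute with $\mathbb Z\otimes-$ and $\operatorname{Hom}(\mathbb Z,-)$. So the upper bounds in 1.2 follow by applying the first operation, and the lower bounds by applying the second. For the same reason, $\mathbb Z\otimes-$ preserves the micro-support of a constructible sheaf which is bounded above. Thus the argument that truncation preserves $\mathcal D$ still applies.

Finally, in 3.3, $N(F,G)$ is bounded below, and $\operatorname{Hom}(\mathbb Z,N(F,G))$ is the complex $N(\mathbb Z\otimes F,\operatorname{Hom}(\mathbb Z,G))$ formed over $\mathbb Z$. The same holds for $H_W$. This gives both bounds. ∎

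By the *stable type* of a space $A$ we mean the fibre of $\Sigma^\infty A_+\to\mathbb S$, where $\mathbb S$ is the sphere spectrum. The empty space has stable type $S^{-1}$.

**Corollary 6.3.** *Let $X\subseteq B$ be a closed analytic set through $0$, and let $\Lambda=SS(\mathbb Z_X)\cup T_0^*B$. For every admissible partition, the Milnor fibre of $f|_X$ is stably a wedge indexed by the parts. A part $C$ with $s(C)=0$ contributes*

$$\bigvee_{\alpha\in C}\ \bigvee^{k_\alpha}\Sigma^{d_\alpha}\mathbb L_\alpha.$$

*In particular:*

*i) If $0$ is isolated in $\operatorname{supp}\phi_f\mathbb Z_X$, the Milnor fibre is stably $\bigvee_{\alpha\in I}\bigvee^{k_\alpha}\Sigma^{d_\alpha}\mathbb L_\alpha$.*

*ii) If every other component of $\Lambda$ meets $T_0^*B$ in codimension greater than $s$, the complex link of $X$ at $0$ is a stable wedge summand of the Milnor fibre.*

*Proof.* The sheaf $\mathbb S_X$ has the same micro-support as $\mathbb Z_X$. The spectrum $\Phi(\mathbb S_X)$ is the Spanier–Whitehead dual of the suspended stable type of the Milnor fibre. Likewise, $M_\alpha(\mathbb S_X)$ is dual to $\Sigma^{d_\alpha+1}\mathbb L_\alpha$. Apply 6.2 and dualize.

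For ii), the component $T_0^*B$ meets $\operatorname{im}df$ transversely at $p$. If $s\ge1$, one move separates it from the other components. If $s=0$, no move is needed. ∎

**Example 6.4.** The bound in ii) is sharp even when $X$ has an isolated singularity. Let $X$ be the space of $2\times(m+1)$ matrices of rank at most one, with $m\geq1$. Its complex link is an affine bundle over $\mathbb P^1$, and so has the homotopy type of $S^2$.

The conormal variety of $X$ meets $T_0^*B$ in the linear forms of rank at most one. These have codimension $(2m+2)-(m+2)=m$. Hence, if the critical locus of $f$ on $X-\{0\}$ has dimension less than $m$ near $0$, then $S^2$ is a stable summand of the Milnor fibre.

For $f=x_{11}$, the critical locus consists of the matrices whose first row and first column vanish. It has dimension $m$, and the Milnor fibre is contractible.

**Example 6.5.** The word "stably" cannot be removed from i). Let $K$ be a finite acyclic simplicial complex which is not simply connected, with vertices $1,\dots,m$. Let $Y\subseteq\mathbb C^m$ be the union of the coordinate subspaces $\mathbb C^\sigma$, $\sigma\in K$, and let $\ell=\sum z_i$. The inclusion of $K$ in $Y\cap\{\ell=1\}$ is a homotopy equivalence on each $\mathbb C^\sigma$, and hence is a homotopy equivalence.

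Let $X$ be the union of $Y\times\mathbb C$ and one further coordinate axis, with coordinate $u$. Put $f=\ell+u$. At the nonzero points of $\{0\}\times\mathbb C$, the Milnor fibre is homotopy equivalent to $K$, so it is acyclic. At the other nonzero points of $X\cap f^{-1}(0)$, $f$ is a stratified submersion. Thus $\phi_f\mathbb Z_X$ is supported at the origin.

At the origin, the Milnor fibre is homotopy equivalent to $K\sqcup\{\mathrm{pt}\}$, and the complex link to $S^0$. The complex link accounts for all of the reduced cohomology, so $k_\alpha=0$ for every other visible stratum. The bouquet in i) is therefore $S^0$, which is not homotopy equivalent to the Milnor fibre.

## References

[G-M] M. Goresky and R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[G-M-V] S. Gelfand, R. MacPherson and K. Vilonen, *Microlocal perverse sheaves*, arXiv:math/0509440.

[K-L] C. Kuo and W. Li, *Relative Calabi–Yau structure on microlocalization*, arXiv:2408.04085.

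[K-S] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[K-V] M. Kashiwara and K. Vilonen, *Microdifferential systems and the codimension-three conjecture*, Ann. of Math. 180 (2014); arXiv:1209.5124.

[M1] D. Massey, *A little microlocal Morse theory*, arXiv:math/0006185.

[M2] D. Massey, *Singularities and enriched cycles*, arXiv:math/0208090.

[N] D. Nadler, *Wrapped microlocal sheaves on pairs of pants*, arXiv:1604.00114.

[N-S] D. Nadler and V. Shende, *Sheaf quantization in Weinstein symplectic manifolds*, arXiv:2007.10154.

[R-S] M. Robalo and P. Schapira, *A lemma for microlocal sheaf theory in the ∞-categorical setting*, Publ. RIMS 54 (2018).

[Sc] J. Schürmann, *Topology of Singular Spaces and Constructible Sheaves*, Birkhäuser, 2003.

[Si] D. Siersma, *A bouquet theorem for the Milnor fibre*, J. Algebraic Geom. 4 (1995).

[Ti] M. Tibăr, *Bouquet decomposition of the Milnor fibre*, Topology 35 (1996).

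[W] I. Waschkies, *Microlocal perverse sheaves*, arXiv:math/0209341.
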